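\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm,bm}
\usepackage[noadjust]{cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}

\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\be}{\bm{e}}
\newcommand{\bs}{\bm{s}}
\newcommand{\RSD}{\mathrm{RSD}}
\newcommand{\poly}{\mathrm{poly}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The Quadratic Exponent of Rank-Metric Decoding\\ under the Exponential Time Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Exhaustive search corrects an error of rank $r$ in an
  $\F_{q^n}$-linear code of length $n$ in time $2^{O(rn)}$, for fixed
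  $q$. We prove that under the Exponential Time Hypothesis every
  algorithm needs time $2^{(rn)^{1-o(1)}}$ in the worst case. This
  holds at every constant rate, and from constant rank up to and beyond
  the Gilbert--Varshamov radius, where the bound is $2^{n^{2-o(1)}}$.
  For long codes over $\F_{q^m}$ we obtain the order-optimal exponent
  $\Theta(rm)$. The hard instances of least redundancy use a
  parity-check construction of maximally recoverable codes.
\end{abstract}

\section{Introduction}

\IEEEPARstart{R}{ank-metric} codes measure a vector over $\F_{q^m}$
by the dimension of the $\F_q$-span of its entries
\cite{gabidulin}. They are used in network coding, in distributed
storage, and in post-quantum cryptography. The last of these
applications rests on the \emph{rank syndrome decoding} (RSD) problem:
given a parity-check matrix of an $\F_{q^m}$-linear $[n,k]$ code and a
syndrome, decide whether the syndrome comes from an error of rank at
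most $r$.

Generic decoding algorithms were given in
\cite{chabaud,ourivski,grs,bardet}, among others. When $m$, $k$, $n-k$
and $r$ are proportional to $n$, their running time has an exponent
that is quadratic in $n$. In the Hamming metric the exponent is only
linear. Gaborit and Z\'emor \cite{gz} single out this quadratic
exponent as the particular interest of rank-based cryptography, since
it is what permits small keys. It is therefore natural to ask whether
the quadratic exponent belongs to the problem, or only to the
algorithms that have been tried.

The known hardness results are as follows. The MinRank problem, in
which the code is only $\F_q$-linear, is NP-complete
\cite{bfs,courtois}. For $\F_{q^m}$-linear codes, a randomized
reduction from decoding in the Hamming metric was given in \cite{gz},
with $m>n^2$. Deterministic reductions were found only recently.
Gaborit \cite{gaborit} proved NP-completeness for Gabidulin codes of
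dimension one at radius $n-2$. Gandikota, Jha and Venkitesh \cite{gjv}
proved NP-hardness at every rational rate, with a radius proportional
to the length. Table~\ref{tab:comp} compares these results with ours.

\begin{table}[t]
  \caption{Hardness of rank syndrome decoding for fixed $q$. Running-time lower bounds assume ETH.}
  \label{tab:comp}
  \centering
  \renewcommand{\arraystretch}{1.35}
  \begin{tabular}{|c|c|c|}
    \hline
    Parameters & Result & Ref.\\
    \hline\hline
    $m>n^2$ & NP-hard (randomized reduction) & \cite{gz}\\
    \hline
    $k=1$, $r=n-2$ & NP-complete & \cite{gaborit}\\
    \hline
    any rational rate, $r=\Theta(n)$ & NP-hard & \cite{gjv}\\
    \hline\hline
    any constant rate, $m=\Theta(n)$, $6\leq r\leq(1-\varepsilon)\min\{m,n-k\}$
    & time $2^{(rn)^{1-o(1)}}$ & Corollary~\ref{cor:main}\\
    \hline
    $n=\poly(m)$, $6\leq r\leq m/2$ & time $2^{\Omega(rm)}$ & Corollary~\ref{cor:long}\\
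    \hline
    $r=n-k-1$, $m=(2r+20)n$, $6\leq r\leq(1-\varepsilon)n$
    & time $2^{(rn)^{1-o(1)}}$ & Corollary~\ref{cor:deep}\\
    \hline
  \end{tabular}
\end{table}

NP-hardness, however, does not account for the quadratic exponent. The
reduction of \cite{gz} preserves the length, and starts from a problem
that is solved by trying $2^n$ supports. The instances of
\cite{gaborit} are solved by guessing two $\F_q$-linear relations among
the error entries, which takes $q^{2n}$ trials. To the best of our
knowledge, no lower bound with an exponent superlinear in $n$ has been
derived from a standard complexity assumption. Such a bound requires
packing a formula with about $rn$ clauses into a code of length $n$,
using fewer than $n$ equations, all linear over the large field.

In this paper we give such a packing. Under the Exponential Time
Hypothesis (ETH), it determines the worst-case complexity of RSD as
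$2^{\mu^{1-o(1)}}$, where $\mu=r\min\{m,k\}$, throughout the range
stated in Corollary~\ref{cor:main}. The reduction is deterministic,
works for every fixed $q$, and allows $m$ to be prime. The upper and
lower bounds on the exponent differ by a factor of
$2^{O(\sqrt{\log n})}$, and for long codes this factor disappears.

Our parity checks are related to the construction of maximally recoverable codes
by Cai, Miao, Schwartz and Tang \cite{cmst}. It splits the coordinates
into groups, and translates the columns of a subfield matrix acting on
each group into elements of an extension field. These elements then
define a generator matrix of a linearized Reed--Solomon code
\cite{mp}, whose rows serve as global parity checks because they
preserve the rank of subfield matrices. Similar grouping and
translation let one parity check carry many equations over $\F_q$
(Construction~\ref{cons:main}). Here the extension-field entries of the
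error are not under our control, and the main new ingredient is a
dimension count that forces them into the intended form
(Lemma~\ref{lem:rigid}). Linearized Reed--Solomon checks, used as in \cite{cmst}, then reduce
the redundancy to $r+1$, the least value at which the problem is
nontrivial (Construction~\ref{cons:lrs}).

Section~\ref{sec:prelim} defines the problem, recalls the tools we
need, and encodes formulas by a few matrix products.
Section~\ref{sec:cons} contains the two constructions and the lower
bounds. Section~\ref{sec:conc} discusses consequences and limitations.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q$ is a fixed prime power and logarithms are to base $2$.
Spans $\langle\cdot\rangle$ and dimensions are over $\F_q$ unless
stated otherwise. For subspaces $U,V\subseteq\F_{q^m}$ we write $UV$
for the span of all products $uv$ with $u\in U$ and $v\in V$. The
\emph{support} of $\be\in\F_{q^m}^n$ is the span of its entries, and
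$\rank_q(\be)$ is the dimension of the support. Since $q$ is fixed,
extension fields, and isomorphisms between their presentations, can be
computed deterministically in time polynomial in the degree
\cite{shoup,lenstra}.

\begin{definition}
  An instance of $\RSD(m,n,k,r)$ consists of a matrix
  $H\in\F_{q^m}^{(n-k)\times n}$ of full row rank and a vector
  $\bs\in\F_{q^m}^{n-k}$. It is \emph{solvable} if $H\be=\bs$ for some
  $\be\in\F_{q^m}^n$ with $\rank_q(\be)\leq r$.
\end{definition}

Every instance with $r\geq\min\{m,n-k\}$ is solvable. The following
upper bound is a worst-case form of the enumeration attacks in
\cite{chabaud,ourivski}.

\begin{lemma}\label{lem:upper}
  $\RSD(m,n,k,r)$ can be decided in time
  $q^{r\min\{m,k+r\}}\poly(m,n)$.
\end{lemma}
\begin{IEEEproof}
  For each of the $q^{rm}$ tuples $\bm u\in\F_{q^m}^r$, finding a
  solution with support inside $\langle\bm u\rangle$ is a linear
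  problem over $\F_q$. This gives the first bound.

  For the second, start with the $\F_{q^m}$-affine space
  $\{(\be,\bm u):H\be=\bs\}$, which has dimension $k+r$. If the current
  space is a single point, test it directly. If for every $i$ there is
  $\bm b\in\F_q^r$ with $e_i=\bm b\cdot\bm u$ on the whole current
  space, accept. Otherwise, choose an $i$ for which there is no such
  $\bm b$, and branch on the $q^r$ equations $e_i=\bm b\cdot\bm u$,
  discarding empty branches. Every branch lowers the dimension, and a
  solution together with a tuple spanning its support survives in some
  branch.
\end{IEEEproof}

A \emph{formula} means a 3-CNF formula, and $N$ denotes its number of
clauses. By the sparsification lemma \cite{ipz}, ETH implies that for
some $\delta>0$ no deterministic algorithm decides satisfiability of
formulas in time $O(2^{\delta N})$. We need two further classical
results.

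\begin{lemma}[\cite{behrend}]\label{lem:behrend}
  There is a constant $c_0$ such that for every $j\geq1$ one can
  compute, in time $\poly(j)$, a set $S_j\subseteq\Z\cap[0,j/2)$ with
  $|S_j|\geq j2^{-c_0\sqrt{\log(2j)}}$, in which $s_1+s_2=2s$ implies
  $s_1=s_2=s$.
\end{lemma}

By discarding elements and increasing $c_0$, we assume that $|S_j|$ is
a power of two.

\begin{lemma}[\cite{benes,waksman}]\label{lem:benes}
  Every permutation of $\{0,1\}^\omega$ is a product of at most
  $2\omega$ \emph{layers}, computable in time $\poly(2^\omega)$. A layer
  selects one coordinate and exchanges some of the pairs of points that
  differ exactly in that coordinate.
\end{lemma}

\subsection{Generator Matrices of Linearized Reed--Solomon Codes}

Let $Q$ be a prime power. For
$\Gamma=(\gamma_1,\dots,\gamma_\rho)\in\F_{Q^t}^\rho$ and $h\geq1$,
define
\[
  D(\Gamma,h)\triangleq\bigl(\gamma_j^{Q^i}\bigr)_{0\leq i<h,\ 1\leq j\leq\rho}.
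\]
If the $\gamma_j$ are linearly independent over $\F_Q$ and $h\leq\rho$,
this matrix generates a linearized Reed--Solomon code with one block,
that is, a Gabidulin code.

\begin{lemma}[{\cite[Prop.~1 and Thm.~1]{cmst}}, with one block]\label{lem:lrs}
  Let the entries of $\Gamma\in\F_{Q^t}^\rho$ be linearly independent
  over $\F_Q$, and let $h\leq\rho$. For every matrix $W$ over $\F_Q$
  with $\rho$ rows, $D(\Gamma,h)W=D(\Gamma W,h)$, and this matrix has
  rank $\min\{h,\rank W\}$.
\end{lemma}

\subsection{Matrix Systems}

Let $P_\ell$ be the space of polynomials in $\F_q[X]$ of degree less
than $\ell$, with $P_0=\{0\}$. In what follows, vectors and matrices
over $P_\ell$ are indexed from $0$. Our reduction passes through the
following problem.

\begin{definition}\label{def:system}
  A \emph{$(d,\ell,p,w)$-system}, where $p\geq1$, has at most $w$
  unknown vectors $v_0,v_1,\ldots\in P_\ell^d$. The first $pd$ of them
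  are the columns of $p$ unknown matrices
  $Z_\nu=(v_{\nu d},\dots,v_{\nu d+d-1})$, $0\leq\nu<p$. There are at
  most $w$ constraints, of two kinds:
  \begin{itemize}
  \item a \emph{linear constraint} $\sum_i\phi_i(v_i)=v$, where
    $v\in P_\ell^d$ is given, and each $\phi_i$ is a given
    $\F_q$-linear map $P_\ell\to P_\ell$, applied entrywise;
  \item a \emph{product constraint} $v_i=Z_\nu v_j$, which is an
    equation in $\F_q[X]^d$.
  \end{itemize}
\end{definition}

The next theorem combines known techniques. Progression-free sets are
used to extract independent products from a matrix product, as in
\cite{rs,cw}, and a routing network carries values to where they are
needed, as in \cite{ps}.

\begin{theorem}\label{thm:system}
  There is a constant $c_1\geq1$ with the following property. Let a
  formula with $N$ clauses and integers $d,\ell\geq1$ be given, and put
  $L=\log(2d\ell)$. In each case below one can compute, in time
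  $\poly(d\ell)$, a $(d,\ell,p,w)$-system that is solvable if and only
  if the formula is satisfiable.
  \begin{enumerate}
  \item If $d,\ell$ are powers of two and
    $N\leq d^2\ell\,2^{-c_1\sqrt L}$: $p\leq c_1L^2$ and
    $w\leq c_1L^2d$.
  \item If $d=1$ and $N\leq\ell\,2^{-c_1\sqrt L}$: $p=1$ and $w=4$.
  \item If $4N\leq d^2\ell$: $p\leq3$ and $w=\poly(d\ell)$, with $p=1$
    when $d=1$.
  \end{enumerate}
\end{theorem}
\begin{IEEEproof}
  1) We work with unknown matrices in $P_\ell^{d\times d}$, each
  consisting of $d$ unknown columns. Call each of the following
  relations a \emph{step}: $A$ equals a given matrix; $C=A\pm B$;
  $C=\phi(A)$ entrywise; $C=AB$. A step costs $O(d)$ unknown vectors,
  $O(d)$ constraints, and at most one matrix $Z_\nu$. Indeed, the first
  three are linear constraints on columns. For the last one, we set a
  fresh $Z_\nu$ equal to $A$ and apply it to each column of $B$. It is
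  thus enough to encode the formula in $O(L^2)$ steps.

  Index rows and columns by $\Z_d$, and let $A[i,j,t]$ be the
  coefficient of $X^t$ in $A_{i,j}$. Let
  $\Omega=S_d\times\Z_d\times S_\ell$, and call $A$ an \emph{array} if
  its coefficients vanish outside $\Omega$. For large $c_1$,
  Lemma~\ref{lem:behrend} gives $|\Omega|\geq3N$.

  \emph{Rotations.} Define $\cR$ and $\cR'$ by
  $\cR(A)_{i+j,j}=A_{i,j}$ and $\cR'(A)_{i,j+i}=A_{i,j}$. Let $\Pi$ be
  the matrix that shifts a column cyclically down by one position. Let
  $\Delta_b$ be the diagonal matrix whose $j$th entry is the $b$th
  binary digit of $j$. Then $\cR$ is the composition of the maps
  \[
    A\mapsto A+(\Pi^{2^b}-I)A\Delta_b,\qquad 0\leq b<\log d.
  \]
  Replacing $\Pi$ by $\Pi^{-1}$ gives $\cR^{-1}$, and the maps
  $A\mapsto A+\Delta_bA(\Pi^{2^b}-I)^{\top}$ give $\cR'$. Each rotation
  therefore takes $O(L)$ steps.

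  \emph{Pointwise products.} For arrays $A$ and $B$, put
  $C=\cR^{-1}\bigl(\cR(\cR'(A))\,\cR(B)\bigr)$. Then
  \[
    C_{i,j}=\sum_{\substack{s_1,s_2\in S_d\\ s_1+s_2=i}}
    A_{s_1,\,j+s_2-s_1}\,B_{s_2,j}.
  \]
  The sums $s_1+s_2$ are smaller than $d$, and all entries have degree
  less than $\ell$. By Lemma~\ref{lem:behrend}, applied to $S_d$ and
  then to $S_\ell$,
  \[
    C[2s,j,2t]=A[s,j,t]\,B[s,j,t]\qquad\text{for }(s,j,t)\in\Omega.
  \]
  Left multiplication by a given matrix moves row $2s$ to row $s$ for
  $s\in S_d$, and clears the remaining rows. An entrywise map sends
  $X^{2t}$ to $X^t$ for $t\in S_\ell$, and all other monomials to $0$.
  In $O(L)$ steps we obtain the pointwise product $A\odot B$. Note that
  the output of these steps is an array even if the inputs are not.

  \emph{Permutations.} Identify each of the three factors of $\Omega$
  with a binary cube, so that $\Omega=\{0,1\}^\omega$ with
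  $\omega\leq2L$. The map $\tau$ that flips one binary coordinate acts
  on a single factor. On arrays it is therefore a left multiplication,
  a right multiplication, or an entrywise map. A layer acts as
  $A\mapsto A+U\odot(\tau(A)-A)$, where $U$ is the indicator array of
  the exchanged points. By Lemma~\ref{lem:benes}, any given permutation
  of $\Omega$ can be applied to an array in $O(L^2)$ steps.

  \emph{The formula.} Assign the $3N$ occurrences of literals to
  distinct points of $\Omega$. Let $\psi_1$ permute the occurrences of
  each variable cyclically, and let $\psi_2$ permute the three
  occurrences in each clause cyclically. Both fix the unused points.
  Let the arrays $(U_0,U_1)$ take the values $(1,-1)$ at positive
  literals, $(0,1)$ at negative literals, and $(0,0)$ elsewhere. Impose
  \[
    A\odot A=A,\quad \psi_1(A)=A,\quad B=U_0+U_1\odot A,\quad
    B\odot\psi_2(B)\odot\psi_2^2(B)=0.
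  \]
  The first relation forces $A$ to be an array, and then to have
  coefficients in $\{0,1\}$. The second makes it a truth assignment.
  By the third, $B$ marks the false literals, and the fourth says that
  no clause has three of them. The total number of steps is $O(L^2)$.

  2) For every variable $\xi$ of the formula take the equation
  $\xi\cdot\xi=\xi$. For every clause take a new unknown $\eta$ and the
  equations $l_1\cdot l_2=\eta$ and $\eta\cdot l_3=0$, where $l_i$ is
  $1-\xi$ if the $i$th literal is $\xi$, and is $\xi$ if the literal is
  $\neg\xi$. These are at most $5N$ equations in at most $4N$ unknowns.
  They are solvable over $\F_q$ exactly when the formula is
  satisfiable.

  For large $c_1$ we may assign a distinct $t\in S_\ell$ to each
  equation. Require that $v_0$ and $v_1$ involve only the assigned
  exponents. Require also that, for some values of the unknowns
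  $\xi,\eta$ and for every assigned $t$, the coefficients of $X^t$ in
  $v_0$, of $X^t$ in $v_1$, and of $X^{2t}$ in $v_2$ are the two factors
  and the right-hand side of the corresponding equation. These
  requirements define an affine subspace of $P_\ell^3$. As $d=1$, a
  linear constraint expresses $\ell$ arbitrary affine equations, so
  three linear constraints define this subspace. By
  Lemma~\ref{lem:behrend}, adding $v_2=Z_0v_1$, where $Z_0=v_0$,
  completes the encoding.

  3) Store the unknowns $\xi,\eta$ of case 2) as coefficients of
  $Z_0$. By linear constraints, set $Z_1=\Pi$ and let $Z_2$ be the
  projection onto entry $0$; when $d=1$ both are omitted. With these
  matrices and entrywise maps, $O(d)$ constraints copy any coefficient
  of any vector to any position of an otherwise zero vector. To
  multiply two unknowns, copy the first to the constant term of entry
  $j$, where $j$ is the column of $Z_0$ containing the second. Then
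  apply $Z_0$ and extract the relevant coefficient. After all its terms
  are copied to a common position, each equation of case 2) becomes one
  linear constraint.
\end{IEEEproof}

\section{Code Construction}\label{sec:cons}

We now turn a $(d,\ell,p,w)$-system into a decoding instance. The
intended error support is the sum of a fixed space and the graph of the
unknown matrix $(Z_0,\dots,Z_{p-1})$. A product constraint then says
that a certain element lies in this graph. Expressing a product by a
rank condition is standard for MinRank (see, e.g., \cite{bfs}), where
the shape of the support can be prescribed by $\F_q$-linear equations.
Here we must enforce it by $\F_{q^m}$-linear ones.

Fix integers $r$ and $m$ with
\begin{equation}\label{eq:rm}
  r\geq(p+3)d+2,\qquad m\geq r+240\,pd\ell,
\end{equation}
and define
\[
  J\triangleq pd,\qquad T\triangleq5\ell,\qquad M\triangleq(J+1)T,\qquad
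  b\triangleq r-J-3d-2.
\]
Write $\F_{q^m}=\F_q(x)$, and identify $P_j$, for $j\leq m$, with a
subspace of $\F_{q^m}$ by $X\mapsto x$. Let
\[
  y\triangleq x^T,\qquad \lambda\triangleq x^M,\qquad
  Y_j\triangleq\langle1,y,\dots,y^{j-1}\rangle.
\]
We use the basis $\{x^j:-2M\leq j<m-2M\}$ of $\F_{q^m}$. Since
\eqref{eq:rm} gives $m\geq24M+b$, this basis contains all powers $x^j$
with $-2M\leq j<22M+b$, and no other powers occur below. \emph{Block
$i$} is the span of the basis elements $x^j$ with $iM\leq j<(i+1)M$.
For $v=(f_0,\dots,f_{d-1})\in P_T^d$ let
\[
  \widehat v\triangleq\sum_{j<d}f_jy^j.
\]
The map $v\mapsto\widehat v$ is an injective linear map into block $0$.
Finally, let
\begin{equation}\label{eq:E0}
  E_0\triangleq Y_d+\lambda Y_{d+1}+\lambda^3Y_{d+1}+\lambda^{12}P_b,
\end{equation}
so that $\dim E_0=r-J$. The last summand serves only to bring the rank
up to $r$.

\begin{construction}\label{cons:main}
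  A \emph{group} is a tuple of $\ell$ coordinates
  $(e_0,\dots,e_{\ell-1})$, and its \emph{value} is $\sum_tx^te_t$. For
  each unknown $v_i$ take a group $(e_{i,0},\dots,e_{i,\ell-1})$, and
  denote its value by $z_i$. To \emph{test} an $\F_{q^m}$-linear
  combination of the $z_i$ means to add a new group, together with one
  parity check equating its value to that combination. The remaining
  coordinates and the parity checks are as follows.
  \begin{enumerate}
  \item[(a)] There are $r-J$ coordinates, set equal to a basis of
    $E_0$.
  \item[(b)] For $0\leq j<J$ there is a coordinate $g_j$, with the
    check $g_j=\lambda^8y^j+\lambda^2z_j$.
  \item[(c)] For every $i$, test $\lambda z_i$, $\lambda yz_i$,
    $\lambda^3z_i$ and $\lambda^3yz_i$.
  \item[(d)] For every product constraint $v_i=Z_\nu v_j$, test
    $\lambda^8y^{\nu d}z_j+\lambda^2z_i$.
  \item[(e)] For every linear constraint $\sum_i\phi_i(v_i)=v$, add the
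    check $\sum_i\sum_{t<\ell}\phi_i(x^t)\,e_{i,t}=\widehat v$.
  \end{enumerate}
  Denote the resulting affine system over $\F_{q^m}$ by $H\be=\bs$.
\end{construction}

On the $i$th group, a check of type (e) is the row
$(1,x,\dots,x^{\ell-1})$ multiplied by the $\F_q$-matrix of $\phi_i$.
This is the translation of columns used in \cite{cmst}. Observe also
that if $\be$ is a solution with support $E$, then every $z_i$ and every
tested element lies in $P_\ell E$.

\begin{lemma}\label{lem:rigid}
  Let $H\be=\bs$ and $\rank_q(\be)\leq r$, and let $E$ be the support
  of $\be$. Then $g_0,\dots,g_{J-1}$ form a basis of $E$ modulo $E_0$.
  Moreover, $e_{i,t}\in E_0$ and $\lambda z_i\in P_\ell E_0$ for all $i$
  and $t$.
\end{lemma}
\begin{IEEEproof}
  By (a), $E_0\subseteq E$. Put $W=E+\lambda E$ and
  $W_0=E_0+\lambda E_0$. Let $\pi$ be the coordinate projection of
  $\F_{q^m}$ onto the sum of blocks $6$, $8$ and $9$. By \eqref{eq:E0},
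  the space $P_{T+\ell}W_0$ involves only blocks $0,\dots,5$ and blocks
  of index at least $12$. The space $P_T\lambda^{-2}E_0$ involves only
  blocks $-2,-1,1$ and blocks of index at least $10$. Hence
  \begin{equation}\label{eq:ker}
    \pi(P_{T+\ell}W_0)=0,\qquad \pi(P_T\lambda^{-2}E_0)=0.
  \end{equation}

  Let $K=\{\bm c\in\F_q^J:\sum_jc_jg_j\in E_0\}$ and $\kappa=\dim K$.
  Let $G_1$ be spanned by $J-\kappa$ of the $g_j$ that are independent
  modulo $E_0$. Write $E=E_0\oplus G$ with $G=G_1\oplus G_2$. Since
  $\dim E\leq r$, we have $\dim G\leq J$ and $\dim G_2\leq\kappa$. We
  shall bound the dimension of $\pi(P_{T+\ell}W)$ from both sides.

  \emph{Lower bound.} By (b) and (c), for $0\leq j<J$,
  \begin{equation}\label{eq:known}
    \lambda^8y^j=g_j-\lambda(\lambda z_j)\in P_\ell W,\qquad
    \lambda^9y^j=\lambda g_j-\lambda^3z_j\in P_\ell W.
  \end{equation}
  Thus $\pi(P_{T+\ell}W)$ contains
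  $P_T(\lambda^8Y_J+\lambda^9Y_J)$, a space of dimension $2JT$ in
  blocks $8$ and $9$. Next, for $\bm c\in K$ the element
  $z=\sum_jc_jz_j$ lies in $P_\ell W$, and (b) shows that
  \[
    z\in-\lambda^6\sum_jc_jy^j+\lambda^{-2}E_0.
  \]
  By \eqref{eq:ker}, $\pi(x^tz)=-x^t\lambda^6\sum_jc_jy^j$ for
  $0\leq t<T$. As $\bm c$ and $t$ vary, these elements span a space of
  dimension $\kappa T$ in block $6$. Therefore
  \begin{equation}\label{eq:lower}
    \dim\pi(P_{T+\ell}W)\geq(2J+\kappa)T.
  \end{equation}

  \emph{Upper bound.} By (b), (c) and \eqref{eq:known}, for
  $0\leq j<J-1$,
  \[
    yg_j=\lambda^8y^{j+1}+\lambda(\lambda yz_j)\in P_\ell W,\qquad
    y\lambda g_j=\lambda^9y^{j+1}+\lambda^3yz_j\in P_\ell W.
  \]
  Let $R=G_2+\lambda G_2+\langle g_{J-1},\lambda g_{J-1}\rangle$. Then
  $\dim R\leq2\kappa+2$ and $yW\subseteq yW_0+P_\ell W+yR$. Since
  $P_{T+\ell}=P_T+yP_\ell$ and $P_\ell P_\ell\subseteq P_T$, it follows
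  that
  \[
    P_{T+\ell}W\subseteq P_{T+\ell}W_0+P_T(G+\lambda G)+yP_\ell R.
  \]
  Applying $\pi$ and using \eqref{eq:ker} and \eqref{eq:lower}, we get
  \begin{equation}\label{eq:count}
    (2J+\kappa)T\leq\dim\pi\bigl(P_T(G+\lambda G)\bigr)+(2\kappa+2)\ell.
  \end{equation}

  The first term on the right of \eqref{eq:count} is at most $2JT$. As
  $T=5\ell$, this gives $5\kappa\leq2\kappa+2$, so $\kappa=0$. Hence
  $G=\langle g_0,\dots,g_{J-1}\rangle$, which proves the first claim.

  With $\kappa=0$, inequality \eqref{eq:count} says that the linear map
  \[
    \Phi:P_T^J\times P_T^J\to\F_{q^m},\qquad
    \Phi(\bm f',\bm f)=\pi\Bigl(\sum_jf'_jg_j-\lambda\sum_jf_jg_j\Bigr),
  \]
  has a kernel of dimension at most $2\ell$. Fix $i$, and write
  $e_{i,t}=u_t+\sum_jf_{j,t}g_j$ with $u_t\in E_0$ and
  $f_{j,t}\in\F_q$. Put $f_j=\sum_tf_{j,t}x^t$. Expanding in the same
  way the group that tests $\lambda z_i$, we obtain
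  \[
    z_i=u+\sum_jf_jg_j,\qquad \lambda z_i=u'+\sum_jf'_jg_j,
  \]
  with $u,u'\in P_\ell E_0$ and $f_j,f'_j\in P_\ell$. Consequently,
  \[
    \sum_jf'_jg_j-\lambda\sum_jf_jg_j=\lambda u-u'\in P_\ell W_0.
  \]
  By \eqref{eq:ker}, $x^t(\bm f',\bm f)\in\ker\Phi$ for all
  $0\leq t\leq T-\ell$. If $(\bm f',\bm f)$ were nonzero, these would be
  $4\ell+1$ linearly independent elements of the kernel, which is
  impossible. Thus $\bm f=\bm f'=0$, and the second claim follows.
\end{IEEEproof}

\begin{theorem}\label{thm:embed}
  Let a $(d,\ell,p,w)$-system be given. Let $m,n,k,r$ satisfy
  \eqref{eq:rm} and
  \begin{equation}\label{eq:nk}
    k\geq6w\ell,\qquad n-k\geq r+5w.
  \end{equation}
  Then one can compute, in time $\poly(m,n)$, an instance of
  $\RSD(m,n,k,r)$ that is solvable if and only if the system is.
\end{theorem}
\begin{IEEEproof}
  We first prove the equivalence for the output of
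  Construction~\ref{cons:main}, and then adjust the length and the
  dimension.

  Suppose that $(v_i)$ solves the system. Let $e_{i,t}\in Y_d$ be the
  element whose coefficient of $y^j$ is the coefficient of $X^t$ in the
  $j$th entry of $v_i$. Then $z_i=\widehat v_i$, and the checks (e)
  hold. Define the coordinates in (a) and (b) by their checks, and let
  $E=E_0+\langle g_0,\dots,g_{J-1}\rangle$, so that $\dim E\leq r$. The
  elements tested in (c) lie in $P_\ell E_0$. If $v_i=Z_\nu v_j$ and
  $v_j=(f_0,\dots,f_{d-1})$, then
  \[
    \lambda^8y^{\nu d}z_j+\lambda^2z_i
    =\sum_{\iota<d}f_\iota\,g_{\nu d+\iota}\in P_\ell E.
  \]
  Hence all testing groups can be filled with elements of $E$, and we
  obtain a solution of rank at most $r$.

  Conversely, let $H\be=\bs$ with $\rank_q(\be)\leq r$. By
  Lemma~\ref{lem:rigid}, $e_{i,t}\in E_0$. Define $v_i\in P_\ell^d$ by
  letting the coefficient of $X^t$ in its $j$th entry be the coefficient
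  of $y^j$ in $e_{i,t}$. The space $P_\ell E_0$ is spanned by basis
  elements, and its four summands lie in block $0$, in block $1$, in
  block $3$, and in the blocks of index at least $12$, respectively. So
  the component of a check (e) in block $0$ reads
  $\sum_i\widehat{\phi_i(v_i)}=\widehat v$, and all linear constraints
  hold.

  Both $z_i$ and $\lambda z_i$ lie in $P_\ell E_0$. A nonzero component
  of $z_i$ in block $1$ or $3$ would give a nonzero component of
  $\lambda z_i$ in block $2$ or $4$. Therefore
  \begin{equation}\label{eq:typed}
    z_i\in\widehat v_i+\lambda^{12}P_{b+\ell}.
  \end{equation}
  Now consider a product constraint $v_i=Z_\nu v_j$. By (d) and
  Lemma~\ref{lem:rigid}, there are $u\in P_\ell E_0$ and
  $f_0,\dots,f_{J-1}\in P_\ell$ such that
  \[
    \lambda^8y^{\nu d}z_j+\lambda^2z_i
    =u+\sum_{\iota<J}f_\iota\bigl(\lambda^8y^\iota+\lambda^2z_\iota\bigr).
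  \]
  By \eqref{eq:typed} and $2\ell\leq T$, the components of this equation
  in blocks $8$ and $2$ give
  \[
    y^{\nu d}\,\widehat v_j=\sum_{\iota<J}f_\iota y^\iota,\qquad
    \widehat v_i=\sum_{\iota<J}f_\iota\widehat v_\iota.
  \]
  The first equation shows that $(f_{\nu d},\dots,f_{\nu d+d-1})=v_j$
  and that all other $f_\iota$ vanish. The second then becomes
  $\widehat v_i=\widehat{Z_\nu v_j}$, with $Z_\nu v_j\in P_T^d$. Hence
  $v_i=Z_\nu v_j$, and $(v_i)$ solves the system.

  Finally, Construction~\ref{cons:main} has at most $r+6w\ell$
  coordinates and at most $r+5w$ checks, and the $r$ checks (a) and (b)
  are independent. If the checks are inconsistent over $\F_{q^m}$, we
  replace the whole instance by $r+1$ coordinates set equal to
  $1,x,\dots,x^r$, which is also unsolvable. Otherwise we delete
  redundant checks. In both cases the code has dimension at most
  $6w\ell$ and redundancy at most $r+5w$. Adding an unconstrained
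  coordinate raises the dimension by one, and adding a coordinate set to
  zero raises the redundancy by one. Neither affects solvability, so by
  \eqref{eq:nk} we can reach the prescribed $n$ and $k$.
\end{IEEEproof}

Combining Theorems~\ref{thm:system} and~\ref{thm:embed} gives our main
reduction.

\begin{theorem}\label{thm:main}
  There is a constant $c$ with the following property. Let $m>r\geq6$,
  $k\geq1$ and $n-k\geq r+20$, and put
  \[
    a\triangleq\min\{k,\,m-r\},\qquad h\triangleq\min\{r,\,n-k-r,\,a\}.
  \]
  From a formula with $N\leq ha\,2^{-c\sqrt{\log(2a)}}$ clauses one can
  compute, deterministically in time $\poly(m,n)$, an instance of
  $\RSD(m,n,k,r)$ that is solvable if and only if the formula is
  satisfiable.
\end{theorem}
\begin{IEEEproof}
  Let $L=\log(2a)$ and $\theta=240c_1L^2$, and note that
  $\theta=2^{O(\sqrt L)}$.

  Suppose first that $h\geq\theta$. Let $d$ and $\ell$ be the largest
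  powers of two with $d\leq h/\theta$ and $\ell\leq a/h$. Then
  $d\ell\leq a/\theta$ and $d^2\ell\geq ha/(8\theta^2)$. For large $c$,
  case 1) of Theorem~\ref{thm:system} applies, and gives
  $p\leq\theta/240$ and $w\leq\theta d/240$. Thus
  \[
    (p+3)d+2\leq6pd\leq h,\quad 240\,pd\ell\leq a,\quad
    6w\ell\leq a,\quad 5w\leq h,
  \]
  which imply \eqref{eq:rm} and \eqref{eq:nk}.

  Suppose now that $h<\theta$. For large $c$, the inequality
  $1\leq N\leq a^22^{-c}$ forces $a\geq240$. Take $d=1$ and
  $\ell=\lfloor a/240\rfloor\geq ha/(480\theta)$. For large $c$, case 2)
  of Theorem~\ref{thm:system} applies, with $p=1$ and $w=4$. Again
  \eqref{eq:rm} and \eqref{eq:nk} hold. In both cases
  Theorem~\ref{thm:embed} completes the proof.
\end{IEEEproof}

Call an integer function $f(n)$ \emph{regular} if it is computable in
time $\poly(n)$ and $f(n)=\Theta(n^\alpha)$ for some constant
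$\alpha\geq0$.

\begin{corollary}\label{cor:main}
  Assume ETH, and fix $\varepsilon>0$. Let $m,k,r$ be regular functions
  of $n$, with $m$ and $k$ unbounded and $r=O(k)$, such that for large
  $n$,
  \[
    6\leq r\leq(1-\varepsilon)\min\{m,n-k\},\qquad n-k\geq r+20.
  \]
  Put $\mu=r\min\{m,k\}$. Then $\RSD(m,n,k,r)$ can be decided in time
  $2^{O(\mu)}$, and cannot be decided in time
  $2^{\mu/2^{c'\sqrt{\log n}}}$, where $c'=2c+1$.
\end{corollary}
\begin{IEEEproof}
  The upper bound is Lemma~\ref{lem:upper}. In the notation of
  Theorem~\ref{thm:main}, $a=\Theta(\min\{m,k\})$ and $h=\Theta(r)$.
  Hence $B(n)\triangleq ha\,2^{-c\sqrt{\log(2a)}}$ grows at least as a
  positive power of $n$, and $B(n+1)=O(B(n))$. Given a formula with $N$
  clauses, we can thus find $n=\poly(N)$ with $N\leq B(n)=O(N)$, and
  apply Theorem~\ref{thm:main}. Since $a\leq n$, we have
  $\mu/2^{c'\sqrt{\log n}}=o(B(n))$. An algorithm with the stated
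  running time would decide satisfiability in time $2^{o(N)}$.
\end{IEEEproof}

When the length may be a large polynomial in $m$, no progression-free
sets are needed, and the exponent is determined up to a constant
factor.

\begin{corollary}\label{cor:long}
  Assume ETH, and let $r$ be a regular function of $m$ with
  $6\leq r\leq m/2$ for large $m$. Then RSD with rank $r$ over
  $\F_{q^m}$, for codes of arbitrary length $n$, can be decided in time
  $q^{rm}\poly(m,n)$, but not in time $2^{o(rm)}\poly(m,n)$.
\end{corollary}
\begin{IEEEproof}
  If $r\geq720$, take $d=\lfloor r/720\rfloor$ and
  $\ell=\lfloor(m-r)/r\rfloor$. Otherwise take $d=1$ and
  $\ell=\lfloor(m-r)/240\rfloor$. For large $m$ we have
  $d^2\ell=\Theta(rm)$, and \eqref{eq:rm} holds for the system of case
  3) of Theorem~\ref{thm:system}. Condition \eqref{eq:nk} can be met
  with $n=\poly(m)$. Given a formula with $N$ clauses, choose $m$ with
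  $4N\leq d^2\ell=O(N)$ and apply Theorem~\ref{thm:embed}. The instance
  has size $\poly(N)$ and $rm=O(N)$, which proves the lower bound. The
  upper bound is Lemma~\ref{lem:upper}.
\end{IEEEproof}

The bound of Theorem~\ref{thm:main} deteriorates as $r$ approaches
$n-k$, since few checks are left for the tests. Our second construction
reaches the last nontrivial radius, $r=n-k-1$, at the price of a larger
field. As in \cite{cmst}, we translate columns into field elements and
take a linearized Reed--Solomon generator matrix as the parity checks.

\begin{construction}\label{cons:lrs}
  Let $(H,\bs)$ be an instance of $\RSD(m,n,k,r)$ with
  $\rho\triangleq n-k>r$. Let $Q=q^m$ and $t\geq\rho$, and let
  $\Gamma\in\F_{Q^t}^\rho$ have entries that are linearly independent
  over $\F_Q$. Define
  \[
    H'\triangleq D(\Gamma H,r+1),\qquad \bs'\triangleq D(\Gamma\bs,r+1).
  \]
\end{construction}

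\begin{theorem}\label{thm:lrs}
  The pair $(H',\bs')$ is an instance of $\RSD(mt,n,n-r-1,r)$, and it is
  solvable if and only if $(H,\bs)$ is.
\end{theorem}
\begin{IEEEproof}
  By Lemma~\ref{lem:lrs}, $\rank H'=r+1$. Over any extension of $\F_q$,
  the vectors of rank at most $r$ are the products $V\bm u$, where
  $V\in\F_q^{n\times r}$ and $\bm u$ is a vector over that extension.
  So $(H,\bs)$ is solvable if and only if
  $\rank(HV,\bs)=\rank(HV)$ for some $V\in\F_q^{n\times r}$, and
  likewise for $(H',\bs')$. The matrices $(HV,\bs)$ and $HV$ have
  entries in $\F_Q$ and at most $r+1$ columns. By Lemma~\ref{lem:lrs},
  multiplication by $D(\Gamma,r+1)$ takes them to $(H'V,\bs')$ and
  $H'V$, and preserves their ranks. The two conditions therefore hold
  for the same matrices $V$.
\end{IEEEproof}

\begin{corollary}\label{cor:deep}
  Assume ETH, and let $r$ be a regular function of $n$ with
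  $6\leq r\leq(1-\varepsilon)n$ for a fixed $\varepsilon>0$ and large
  $n$. Then $\RSD((2r+20)n,\,n,\,n-r-1,\,r)$ can be decided in time
  $2^{O(rn)}$, and cannot be decided in time
  $2^{rn/2^{c'\sqrt{\log n}}}$.
\end{corollary}
\begin{IEEEproof}
  The upper bound is Lemma~\ref{lem:upper}. Apply
  Theorem~\ref{thm:main} with extension degree $n$ and redundancy
  $\rho=r+20+\min\{r,\lfloor\varepsilon n/2\rfloor\}$. Then
  $a=\Theta(n)$ and $h=\Theta(r)$. Apply Theorem~\ref{thm:lrs} to the
  result with $t=2r+20\geq\rho$, and conclude as in
  Corollary~\ref{cor:main}.
\end{IEEEproof}

\begin{example}
  Let $q=2$ and $k=\lfloor n/2\rfloor$, and let $m$ be the least prime
  not smaller than $n$. Under ETH, Corollary~\ref{cor:main} gives the
  complexity $2^{n^{1-o(1)}}$ for $r=6$, and $2^{n^{3/2-o(1)}}$ for
  $r=\lfloor\sqrt n\rfloor$. At the asymptotic Gilbert--Varshamov radius
  $r=\lfloor(1-1/\sqrt2)n\rfloor$ it gives $2^{n^{2-o(1)}}$.
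\end{example}

\section{Concluding Remarks}\label{sec:conc}

We have shown that, under ETH, enumeration is essentially the best
worst-case algorithm for decoding $\F_{q^m}$-linear codes in the rank
metric, in the ranges listed in Table~\ref{tab:comp}. In particular,
the quadratic exponent of the known attacks cannot be lowered to
$n^{2-\varepsilon}$ by any algorithm that works for all codes.

Two consequences deserve mention. First, an instance with $m=n$ asks
whether an $\F_q$-affine space of $n\times n$ matrices contains a
matrix of rank at most $r$. The lower bound $2^{(rn)^{1-o(1)}}$
therefore holds for MinRank too. MinRank is also decided by trying
$q^{rn}$ supports, so in the worst case linearity over the large field
saves at most a subpolynomial factor in the exponent. Second, when $m$,
$k$, $n-k$ and $r$ are proportional to $n$, an instance consists of
$\Sigma=\Theta(n^3)$ symbols of $\F_q$, and our bound reads
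$2^{\Sigma^{2/3-o(1)}}$. This matches the growth
$\exp(\Omega(\Sigma^{2/3}))$ reported in \cite{gz} for the known
attacks.

Our bounds concern the worst case. They say nothing about the random
codes used in cryptography, for which algebraic attacks can be much
faster than enumeration \cite{bardet}. Our codes also contain words of
small rank, so we obtain no corresponding bound for computing the
minimum distance. We have not treated the ranks $2\leq r\leq5$.
Finally, the factor $2^{O(\sqrt{\log n})}$ in Corollary~\ref{cor:main}
is dominated by the density of progression-free sets. It remains open
whether ETH implies the exact bound $2^{\Omega(n^2)}$ when $m=n$.

\end{document}
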